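\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Counts of curves in uniruled elliptic surfaces and Feynman integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
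B\"ohm, Goldner and Markwig wrote the generating series of Gromov-Witten invariants of $E\times\PP^1$ with point conditions as finite sums of Feynman integrals over pearl chains. We extend their theorem from the trivial elliptic fibration to all relatively minimal elliptic surfaces of negative Kodaira dimension, in every genus and every class of positive anticanonical degree. For the rational elliptic surface, the vertices carry explicit theta quotients. The sum over graphs can be carried out, and gives an integral formula for the curve counts in all genera on this surface and hence on all del Pezzo surfaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generating series of Gromov-Witten invariants and Feynman integrals}
Let $S$ be a smooth projective surface and $\beta$ a curve class of degree $d=-K_S\cdot\beta$. We denote by $N_{g,\beta}$ the Gromov-Witten count of connected genus $g$ curves of class $\beta$ through $d+g-1$ points. For $S=E\times\PP^1$, with $E$ an elliptic curve, B\"ohm, Goldner and Markwig \cite{BGM} fix $g$ and $d$ and express the generating series of these numbers as a finite sum of Feynman integrals. The sum runs over graphs called \emph{pearl chains}. This is a two-dimensional analogue of mirror symmetry for elliptic curves \cite{Dij,BBBM}.

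We remove the hypothesis that the elliptic fibration is trivial. A relatively minimal elliptic surface has $K^2=0$, and a uniruled surface with $K^2=0$ is deformation equivalent to one of
\[
S_0=E\times\PP^1,\qquad S_1=\Sym^2E,\qquad R=\text{the rational elliptic surface}.
\]
Let $F_{g,d}$ be the generating series of the $N_{g,\beta}$ with $g$ and $d$ fixed. It keeps track of the full class $\beta$, so for $R$ it has nine variables. Our main result is that on each of these surfaces, for all $g\ge0$ and $d\ge1$,
\begin{equation}\label{eq-main}
F_{g,d}=\sum_{\cP}\frac1{|\Aut(\cP)|}\sum_\Omega I_{\cP,\Omega}
\end{equation}
(see Theorem \ref{thm-main}). Here $\cP$ runs over a finite list of pearl chains and $\Omega$ over orders of their vertices. All factors of the Feynman integral $I_{\cP,\Omega}$ are explicit.

For $S_0$, Equation \eqref{eq-main} is the theorem of \cite{BGM}, with a small correction (Remark \ref{rem-two}). For $S_1$ and $R$, pearl chains acquire vertices of a third color. On $S_1$ these are arranged in cycles with twisted propagators. On $R$ they sit at the four half periods, and the twelve singular fibers show up as a factor $\eta^{-12}$ in their weights.

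For $S_0$ and $R$ we also sum over the graphs, obtaining a formula in which the number of nested integrations does not grow with the genus (Corollary \ref{cor-sum}). A uniruled surface with $K^2>0$ has a blow-up which deforms to $R$, and $N_{g,\beta}$ is unchanged when $\beta$ is pulled back to a blow-up \cite{Hu}. So our formulas determine the numbers $N_{g,\beta}$ with $d\ge1$ for every uniruled surface with $K^2\ge0$, including the plane.

\subsection{Degenerations, floor diagrams and curled pearl chains}
We degenerate the base of a ruling of $S$, with one point condition in each new component. This is the floor diagram technique of Brugall\'e and Mikhalkin \cite{BM}, in the algebraic form used in \cite{Br,CP}. The task is to find degenerations in which all contributing curves have genus zero and can be listed. For $S_1$ we use a cycle of orbifolds. For $R$ we use a chain with a quartic del Pezzo surface at each end. The ends of this chain reflect the edges of a floor diagram, and the sum over all reflections produces elliptic functions.

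Reflecting ends also occur in the Feynman integrals for pillowcase covers \cite{GM2}. Our formula for $R$ resembles the $O(n)$ gauge theory integrals for E-strings \cite{KKLPV}, and its vertex weight resembles the coefficients of the van Diejen operator which appears in that theory \cite{NR}. We do not use these analogies.

\subsection{Curve counts on elliptic ruled surfaces and rational surfaces}
For $S_0$, Cooper and Pandharipande \cite{CP} gave a trace formula on a Fock space. Blomme \cite{Bl} and Blomme and Schleis \cite{BS} computed the invariants of $S_0$ and $S_1$ with floor diagrams in the other direction, whose floors are elliptic curves. They also proved quasimodularity, in the case of $S_1$ for some subgroup of finite index.

For $R$, Bryan and Leung \cite{BL} found the series with $d=1$. Recursions for blow-ups of the plane are known in genus zero \cite{GP} and in all genera \cite{Pa}. Brugall\'e \cite{Br}, building on work of Vakil and of Shoval and Shustin, obtained formulas for up to eight blow-ups by degenerating along conics. Oberdieck and Pixton \cite{OP2} proved that the potentials of $R$ are quasi-Jacobi forms. We know of no earlier Feynman integral formula for $S_1$ or $R$, and of no earlier closed formula for $R$ in all genera and degrees.

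\subsection{Further generalization and limitations}
One would like to have \eqref{eq-main} also for non-minimal elliptic surfaces and with descendant insertions. We prove neither. Our method stops exactly at $K^2=0$: after one more blow-up, the log anticanonical class of one end of the chain is no longer nef, and the dimension count \eqref{eq-dim} no longer bounds the genus of a vertex.

\subsection{Organization of this paper}
Section \ref{sec-deg} constructs the degenerations and computes their vertex contributions. Section \ref{sec-pearl} turns these into counts of curled pearl chains. Equation \eqref{eq-main} is proved in Section \ref{sec-Feynman}, and Section \ref{sec-quasi} treats the quasimodularity of its summands.

\section{Gromov-Witten invariants and their degenerations}\label{sec-deg}

\subsection{The surfaces and their generating series}
Let $S$ be uniruled with $K_S^2=0$. It is a blow-up in $m$ points of a $\PP^1$-bundle over a curve of genus $h$, and $K_S^2=8-8h-m$. Hence $(h,m)$ is $(1,0)$ or $(0,8)$. Up to deformation, a $\PP^1$-bundle is determined by $h$ and by the parity of the self-intersection of its sections, and the parity is lost after a blow-up. This leaves the three types $S_0$, $S_1$ and $R$. We represent $R$ by the blow-up of $\PP^1\times\PP^1$ in eight general points, with exceptional curves $E_1,\dots,E_8$.

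In each case, let $D$ be the class of a fiber of the ruling. On $R$ we take $D=\{pt\}\times\PP^1$ and put $H=\PP^1\times\{pt\}$. For a class $\beta$ we set $a=\beta\cdot D$. On $R$ we also set
\[
\nu_l=\tfrac12\,\beta\cdot\Big(D+2E_l-\sum_{j\in J(l)}E_j\Big),\qquad l=1,\dots,8,
\]
where $J(l)$ is the one of $\{1,2,3,4\}$ and $\{5,6,7,8\}$ that contains $l$. The class $\beta$ is determined by $(d,a)$ on $S_0$ and $S_1$, and by $(d,a,\nu)$ on $R$.

\begin{definition}\label{def-series}
Fix $g\ge0$ and $d\ge1$, and put $n=d+g-1$ and $q=p^2$. Let
\[
N_{g,\beta}=\int_{[\overline{\mathcal M}_{g,n}(S,\beta)]^{vir}}\prod_{i=1}^n\ev_i^*(pt).
\]
The series $F_{g,d}$ for $S_0$, $S_1$ and $R$ are, respectively,
\[
\sum_\beta N_{g,\beta}\,q^a,\qquad \sum_\beta N_{g,\beta}\,p^a,\qquad \sum_\beta N_{g,\beta}\,p^a\zeta_1^{\nu_1}\cdots\zeta_8^{\nu_8},
\]
summed over the classes with $-K_S\cdot\beta=d$.
\end{definition}

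\subsection{Tubes and caps}
For $r=1,2$, the \emph{tube} $T_r$ is the quotient stack $[(\PP^1_z\times\PP^1_w)/\mu_r]$, where $-1$ acts by $(z,w)\mapsto(-z,-w)$. Its boundary has two sides, $z=0$ and $z=\infty$. The \emph{cap} $X$ is the blow-up of $\PP^1\times\PP^1$ in four general points. Its boundary is a general fiber $D$.

\begin{construction}\label{con-deg}
We degenerate the three surfaces as follows.
\begin{enumerate}
\item For $S_0$, we degenerate $E$ to a cycle of lines. The central fiber is a cycle of tubes $T_1$.
\item For $S_1$, take a family $\mathcal E$ of elliptic curves with smooth total space and with full $2$-torsion, whose central fiber is a cycle of $2N$ lines. One element of $E[2]$ acts on each line by $z\mapsto-z$, and another rotates the cycle by $N$ steps. Let them act on $\PP^1_w$ by $w\mapsto-w$ and $w\mapsto1/w$. The general fiber of $[(\mathcal E\times\PP^1)/E[2]]$ is $(E\times(E/\pm1))/E[2]=\Sym^2E$. The central fiber is a cycle of $N$ tubes $T_2$. The coordinate $w$ is inverted across one double curve and preserved across the others.
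\item For $R$, we degenerate the first factor of $\PP^1\times\PP^1$ to a chain of lines and blow up eight sections, four of which meet each outer component. The central fiber is a chain of tubes $T_1$, with a \emph{left cap} containing $E_1,\dots,E_4$ and a \emph{right cap} containing $E_5,\dots,E_8$.
\end{enumerate}
We specialize the $n$ point conditions to general points in $n$ consecutive tubes, one in each. In a cycle we add tubes without points, if necessary, to make its length even and positive. The central fiber is then the union of two smooth stacks, formed by alternate components.
\end{construction}

\subsection{The degeneration formula}
A relative map to a component $Y$ meets the boundary $\partial Y$ in \emph{ends}. The \emph{weight} of an end is its intersection multiplicity with $\partial Y$. In $T_2$ an end can be \emph{twisted}. Such an end lies over $w=0$ or $w=\infty$ and has weight in $\frac12+\NN$, where $\NN=\{0,1,\dots\}$. All other weights are positive integers. An untwisted end is \emph{fixed} if it is required to lie at a given general point of $\partial Y$, and \emph{free} if it carries no condition.

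We use the degeneration formula of Li \cite{Li} in the orbifold version of Abramovich and Fantechi \cite[Theorem 0.4.1]{AF}. In our situation it reads as follows.

\begin{proposition}\label{prop-deg}
The number $N_{g,\beta}$ is a sum over connected graphs $G$, weighted by $1/|\Aut(G)|$. Each vertex is assigned a component, a genus and a class, and each point condition is assigned to a vertex in its tube. The classes add up to $\beta$ and the genera to $g-b_1(G)$. An edge joins two ends of equal weight $k$ across a double curve.

A vertex contributes its connected relative invariant with labeled ends. An edge either joins a free end to a fixed end and contributes $k$, or it joins two twisted ends at the same orbifold point and contributes $2k$.
\end{proposition}

The extra factor $2$ is the inverse of the Chen-Ruan pairing on a twisted sector. The numbers $d$, $a$ and $\nu_l$ are computed by line bundles on the total space, so they can be read off from $G$.

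Consider a vertex of genus $g_v$ and class $\beta_v$, with $n_v\in\{0,1\}$ point conditions and $\ell$ ends, of which $f$ are free and $t$ are twisted. Put $e=-(K_Y+\partial Y)\cdot\beta_v$. The sum of $e$ over all vertices is $d$. The logarithmic tangent bundle has age $\frac12$ at a twisted end, so the virtual dimension is $e+g_v-1+\ell+n_v-t/2$. The conditions have codimension $2n_v+\ell-f-t$. Hence the vertex contributes zero unless
\begin{equation}\label{eq-dim}
e+g_v+f+t/2=n_v+1.
\end{equation}
Since $G$ is connected and $d\ge1$, no vertex has class zero.

\subsection{Vertex contributions}
In a tube, the weights of the ends on the two sides have the same sum. We call this the \emph{balancing condition}.

\begin{lemma}\label{lem-tube}
A vertex in $T_r$ with nonzero invariant has genus zero and is of one of the following types.
\begin{enumerate}
\item A \emph{cylinder}: $n_v=e=0$, with two ends of weight $k$. Either one end is free and one is fixed, and the invariant is $1/k$. Or both are twisted and lie over the same value of $w$, and the invariant is $1/(2k)$.
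\item A \emph{black vertex}: $n_v=1$ and $e=0$, with two free ends. The invariant is $1$.
\item A \emph{white vertex}: $n_v=1$ and $e=2$, with $\ell\ge0$ ends, all fixed. The invariant is $r^\ell$.
\item A \emph{grey vertex}, for $r=2$ only: $n_v=e=1$, with one twisted end over each of $w=0,\infty$ and any number of fixed ends. The invariant is $1$.
\end{enumerate}
The weights are subject only to the balancing condition.
\end{lemma}

\begin{proof}
The function $w^r$ has degree $re/2$ on the curve.

Suppose $e=0$. Then $w^r$ is constant and $\ell\ge2$. Since the conditions are general, there is at most one point condition or fixed end in total, and there is none if $t>0$. Equation \eqref{eq-dim} now leaves only the types (1) and (2). The curve is a totally ramified cover of a line on which $w^r$ is constant. It is unobstructed and has $k$ automorphisms, or $2k$ in the twisted case. In type (2) there are $k$ positions for the marking. This gives the stated values.

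Suppose $e>0$. If $r=1$, then $e$ is even. If $r=2$, the number of twisted ends over $w=0$ is congruent to $e$ modulo $2$. Indeed, the line bundle of the divisor $w=0$ has degree $e/2$ on the curve, and this degree is congruent modulo $1$ to the sum of its ages. The same holds over $w=\infty$. So \eqref{eq-dim} forces $n_v=1$, $g_v=f=0$ and $(e,t)\in\{(2,0),(1,2)\}$.

Consider first the cases $(r,e)=(1,2)$ and $(r,e)=(2,1)$, where $w^r$ has degree one. Let $C_0$ be the component on which it is not constant. The rest of the source consists of trees, each attached to $C_0$ at one node and lying over one value of $w^r$. By generality, such a tree carries at most one end or marking. By stability and predeformability, it must be a chain of totally ramified covers leading from $C_0$ to an end. Therefore the marking lies on $C_0$, and $C_0$ maps to the unexpanded tube. A rubber level would contain only trivial cylinders, so there is none. The curve is thus given by
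\[
z=c\,w^{\pm2k_0}\prod_i(w^r-w_i^r)^{\pm k_i}.
\]
Here the $w_i$ and $k_i$ are the positions and weights of the fixed ends, and the signs record their sides. For $r=2$, $k_0$ is the weight of the twisted end over $w=0$, and for $r=1$ it is zero. These curves have no automorphisms and form a smooth family of the expected dimension. The fixed ends determine the $w_i^r$ and the point determines $c$, transversally. So the invariant is $1$.

Finally, let $(r,e)=(2,2)$. The source has genus zero and no twisted ends, so its induced $\mu_2$-torsor is trivial. Hence the moduli space is the quotient by $\mu_2$ of the corresponding space for $T_1$. Each of the $\ell+1$ conditions has two preimages in $T_1$, so the invariant is $2^{\ell+1}/2$.
\end{proof}

We describe the left cap, and the right cap is the same. The surface $X$ is a quartic del Pezzo surface, and $D'=-K_X-D$ is the fiber class of a second conic bundle $\pi:X\to\PP^1$. Its singular fibers are $L_l+L_l'$ for $l=1,\dots,4$, where $L_l=H-E_l$. The curve $D$ is a double cover of $\PP^1$ under $\pi$. It meets $L_l$ and $L_l'$ once each, in different points, and it is tangent to two smooth fibers. We have
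\[
e=D'\cdot\beta_v,\qquad \nu_l=\tfrac12\,\beta_v\cdot(L_l'-L_l).
\]
In particular $\nu_l(L_l)=1$ and $\nu_l(L_l')=-1$, while $\nu_l$ vanishes on $D'$ and on the other six lines in fibers of $\pi$.

\begin{lemma}\label{lem-cap}
A vertex in the cap with nonzero invariant has genus zero and is of one of the following types.
\begin{enumerate}
\item A \emph{reflector}: class $kD'$, with one free and one fixed end, both of weight $k$. The invariant is $1/k$.
\item A \emph{leaf}, with a single end, which is free. Either the class is $kL_l$ or $kL_l'$, the weight is $k$ and the invariant is $(-1)^{k-1}/k^2$. Or the class is $jD'$, the weight is $2j$ and the invariant is $2/j^2$.
\item A \emph{grey vertex}: $e=1$, with fixed ends of arbitrary weights and total weight $a\ge0$. There is one class for each $\nu\in\{\pm\frac12\}^4$ such that $a+s(\nu)$ is odd, where $s(\nu)$ is the number of negative entries. The invariant is $1$.
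\end{enumerate}
\end{lemma}

\begin{proof}
The class $D'$ is nef, and \eqref{eq-dim} reads $e+g_v+f=1$. As $D'\cdot D=2$, every component in a rubber level projects to a point of $D$. So the image of the curve in $X$ meets $D$ exactly in the positions of the ends.

Let $e=0$. The image lies in a fiber of $\pi$, so at most one end is fixed. If one is, the fiber is smooth and meets $D$ in two points. Then there is a second end, which is free, and $g_v=0$. The curve is the totally ramified cover of this fiber, and we obtain (1).

If no end is fixed, then $g_v=0$ and there is exactly one end. The image meets $D$ in one point, so it is one of the eight lines or one of the two tangent fibers. These are smooth rational curves with logarithmic normal bundle $\cO(-1)$. By \cite[Proposition 6.1]{GPS}, the $j$-fold covers of a rigid curve of this kind with contact order $m$ contribute
\[
\frac1{j^2}\binom{j(m-1)-1}{j-1}.
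\]
Taking $m=1$ and $m=2$ gives (2).

Let $e=1$. Then $g_v=0$, and all ends are fixed at general points $x_1,\dots,x_\ell$, with weights $k_i$. Every component of a fiber of $\pi$ meets $D$ in some point other than the $x_i$. Hence the image contains no such component. It is a section of $\pi$, so $\nu_l=\pm\frac12$. Writing $\beta_v=aH+bD-\sum m_lE_l$ and solving for the coefficients, we find
\[
m_l=\nu_l+\tfrac12(a+s(\nu))-1,\qquad b=\tfrac12(a+s(\nu)-1).
\]
These are integers exactly when $a+s(\nu)$ is odd.

Conversely, take such a class. The bundle $\cO(\beta_v-D)$ has degree $-1$ on the smooth fibers of $\pi$, and degrees $0$ and $-1$ on the two components of each singular fiber. So it has no cohomology on any fiber, and none on $X$. The restriction map
\[
H^0(X,\cO(\beta_v))\to H^0(D,\cO(a))
\]
is therefore an isomorphism. Exactly one member of $|\beta_v|$ cuts out $\sum k_ix_i$ on $D$, and by the argument above it is a section. Each $x_i$ carries only one end, so stability excludes rubber levels. By adjunction $\beta_v^2=a-1$. Hence the logarithmic normal bundle has degree $\ell-1$, and its twist by the $\ell$ fixed ends is $\cO(-1)$. The curve is thus a reduced point of the constrained moduli space, and it counts with multiplicity one.
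\end{proof}

\section{Pearl chains}\label{sec-pearl}

\subsection{Pearl chains and curled pearl chains}

\begin{definition}\label{def-pearl}
A \emph{pearl chain of type $(g,d)$} is a connected graph $\cP$ of first Betti number $g$, with black, white and grey vertices, such that
\[
2\,\#\{\text{white vertices}\}+\#\{\text{grey vertices}\}=d.
\]
Black vertices are $2$-valent, and every \emph{solid} edge joins a black vertex to a white or grey one. Multiple edges are allowed. In addition:
\begin{itemize}
\item for $S_0$, there are no grey vertices and all edges are solid;
\item for $S_1$, there are also \emph{dashed} edges, which form disjoint cycles (possibly loops) whose vertices are exactly the grey vertices;
\item for $R$, all edges are solid.
\end{itemize}
Automorphisms preserve the colors and act on half-edges. All vertices are called \emph{marked}, except for the grey vertices in the case of $R$.
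\end{definition}

A count of edges shows that there are $n=d+g-1$ marked vertices. In particular, there are finitely many pearl chains of each type. An \emph{order} $\Omega$ is a numbering of the marked vertices by $1,\dots,n$.

\begin{remark}\label{rem-two}
Definition 3.1 in the arXiv version of \cite{BGM} excludes cycles of length two. For Gromov-Witten invariants they have to be allowed. The genus one curves of class $[E]+D$ in $E\times\PP^1$ are the unions of a horizontal and a vertical fiber. They form a smooth moduli space of the expected dimension, and two of them pass through two general points. But the only pearl chain for $S_0$ with $(g,d)=(1,2)$ is a cycle of length two.
\end{remark}

Let $B$ be the dual graph of the central fiber, with the tubes without points suppressed. For $S_0$ and $S_1$ it is a circle with vertices $1,\dots,n$. We call its edge from $n$ to $1$ the \emph{seam}, and for $S_1$ we arrange that $w$ is inverted there. For $R$ it is a segment with vertices $0,\dots,n+1$. A \emph{route} is a walk of positive length in $B$ that reverses its direction only at the two ends of the segment.

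\begin{definition}\label{def-curled}
A \emph{curled pearl chain} is a pearl chain with an order $\Omega$, which places the marked vertices in $B$, together with the following data.
\begin{enumerate}
\item For $R$: a cap and a class as in Lemma \ref{lem-cap}(3) for each grey vertex. In addition, finitely many leaves as in Lemma \ref{lem-cap}(2), each placed in a cap and joined by a new solid edge to a white or grey vertex.
\item For each edge: a route between the places of its vertices, and a weight $k$. The weight is a positive integer for a solid edge and lies in $\frac12+\NN$ for a dashed edge.
\item For $S_1$: a label $0$ or $\infty$ for each dashed half-edge. The two labels at a grey vertex differ. The two labels of an edge differ if and only if its route crosses the seam an odd number of times.
\end{enumerate}
We require balancing at the marked vertices. At a vertex in a cap, the weights must add up to the intersection number of its class with $D$.

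The \emph{multiplicity} is the product of $k$ over the solid edges, of $2k$ over the dashed edges, and of the invariants of the leaves. For $S_1$ there is a further factor $2$ for each edge at a white vertex.
\end{definition}

The \emph{class} of a curled pearl chain is read off as follows. The total weight over any edge of $B$ is $a$ for $S_0$ and $R$, and it is $a/2$ for $S_1$. The vector $\nu$ is the sum of the vectors of the vertices in the caps.

\subsection{Gromov-Witten invariants and curled pearl chains}

\begin{proposition}\label{prop-curled}
For $d\ge1$, the invariant $N_{g,\beta}$ equals the number of curled pearl chains of type $(g,d)$ and class $\beta$, each counted with its multiplicity divided by its number of automorphisms.
\end{proposition}

\begin{proof}
Take a graph in Proposition \ref{prop-deg} with nonzero contribution. Erase its cylinders and reflectors, merging the two edges at each. The invariant of an erased vertex cancels the factor of one adjacent edge, so each merged edge contributes $k$ or $2k$ once. The erased vertices are recorded by the route of the merged edge. Not all vertices are erased, since $d\ge1$.

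An untwisted cylinder or a reflector has one free and one fixed end. So an untwisted merged edge still joins a free end, at a black vertex or a leaf, to a fixed end, at a white or grey vertex. The twisted edges join grey vertices, with two half-edges at each, and they satisfy condition (3) of Definition \ref{def-curled}. All vertices have genus zero, so the first Betti number is $g$. Summing $e$ over the vertices gives the relation in Definition \ref{def-pearl}.

We have obtained a curled pearl chain. The construction is reversible and preserves automorphisms. By Lemmas \ref{lem-tube} and \ref{lem-cap}, the contribution of the graph is the multiplicity.
\end{proof}

\section{Generating series and Feynman integrals}\label{sec-Feynman}

\subsection{Feynman integrals}
We take $0<p<1$ and $|\zeta_l|=1$, with chosen square roots $\zeta_l^{1/2}$. Let $\Pi=\{\pm1,\pm p\}$ be the set of half periods of $\mathbb C^*/q^\ZZ$. The symbol $\oint$ denotes integration over circles centered at $0$, against $\frac{dx}{2\pi ix}$ in each variable $x$.

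\begin{definition}[The propagators]\label{def-prop}
Let
\[
P(z)=\sum_{j\in\ZZ}\frac{q^jz}{(1-q^jz)^2}.
\]
This is the Weierstrass function up to an affine change, and $P(z)=P(1/z)=P(qz)$. For $\epsilon=\pm1$ and $q<|z|<1$, let
\[
P_\epsilon(z)=\sum_{k\in\frac12+\NN}2k\,\frac{\epsilon z^k+q^kz^{-k}}{1-\epsilon q^k},\qquad
P_\epsilon^\circ=\sum_{k\in\frac12+\NN}\frac{4k\,q^k}{1-\epsilon q^k}.
\]
\end{definition}

\begin{definition}[The vertex weights for $R$]\label{def-weights}
Put
\[
\Lambda_1(\rho)=\frac{\prod_{l=1}^4(1+\zeta_l\rho)(1+\zeta_l^{-1}\rho)}{(1-\rho^2)^4},
\]
and define $\Lambda_2$ in the same way with $l=5,\dots,8$. For $\epsilon=\pm1$, let
\begin{align*}
V(y)&=\prod_{j\ge0}\Lambda_1(q^jy)\,\Lambda_1(q^{j+1}/y)\,\Lambda_2(pq^jy)\,\Lambda_2(pq^j/y),\\
c_\epsilon&=\frac\epsilon2\prod_{l=1}^4\big(\zeta_l^{1/2}+\epsilon\zeta_l^{-1/2}\big)\prod_{j\ge0}\Lambda_1(\epsilon q^{j+1})\,\Lambda_2(\epsilon pq^j).
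\end{align*}
Let $c_{\epsilon p}$ be obtained from $c_\epsilon$ by exchanging $(\zeta_1,\dots,\zeta_4)$ with $(\zeta_5,\dots,\zeta_8)$. This defines $c_\omega$ for all $\omega\in\Pi$.
\end{definition}

These weights are theta quotients. With $\vartheta(z)=\prod_{j\ge0}(1+q^jz)(1+q^{j+1}/z)$, we have
\begin{equation}\label{eq-V}
V(y)=\frac{\prod_{l\le4}\vartheta(\zeta_ly)\vartheta(y/\zeta_l)\prod_{l>4}\vartheta(p\zeta_ly)\vartheta(py/\zeta_l)}{\vartheta(-y^2)^4}.
\end{equation}
In terms of Jacobi's theta functions and Dedekind's $\eta$, the triple product formula gives
\begin{equation}\label{eq-c}
c_1=\frac{\prod_{l\le4}\theta_2(\zeta_l)\prod_{l>4}\theta_3(\zeta_l)}{2\eta^{12}},\qquad
c_{-1}=-\frac{\prod_{l\le4}\theta_1(\zeta_l)\prod_{l>4}\theta_4(\zeta_l)}{2\eta^{12}}.
\end{equation}

\begin{definition}[Feynman integrals]\label{def-Feynman}
Let $\cP$ be a pearl chain with an order $\Omega$. Give the $i$-th marked vertex the variable $x_i$. The \emph{Feynman integral} $I_{\cP,\Omega}$ is the integral $\oint$, over circles with
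\[
1>|x_1|>\dots>|x_n|>p,
\]
of the product of the following factors. We write $x$ for the variable of a black vertex, and $y,y'$ for those of other vertices.
\begin{itemize}
\item For $S_0$: each edge gives $P(x/y)$.
\item For $S_1$: a solid edge gives $2P(x/y)$ if $y$ is white, and $P(x/y)$ if $y$ is grey. A dashed cycle gives $\sum_{\epsilon=\pm1}\prod P_\epsilon(y'/y)$, where the product runs over its edges, written so that $|y'|<|y|$. A dashed loop gives $P_1^\circ+P_{-1}^\circ$.
\item For $R$: a white vertex gives $V(y)$, and an edge at a white vertex gives $P(x/y)+P(xy)$. A grey vertex gives $\sum_{\omega\in\Pi}c_\omega\prod P(\omega x)$, where the product runs over its edges.
\end{itemize}
\end{definition}

The factor of a dashed cycle is computed with fixed square roots of the variables. It does not depend on them, because each variable occurs in two half-edges.

\subsection{Generating series and Feynman integrals}

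\begin{theorem}\label{thm-main}
Let $S$ be a smooth projective uniruled surface with $K_S^2=0$, for instance a relatively minimal elliptic surface of negative Kodaira dimension. Identify $S$ by deformation with $S_0$, $S_1$ or $R$. For all $g\ge0$ and $d\ge1$,
\[
F_{g,d}=\sum_{\cP}\frac1{|\Aut(\cP)|}\sum_\Omega I_{\cP,\Omega},
\]
where $\cP$ runs over the pearl chains of type $(g,d)$ and $\Omega$ over their orders.
\end{theorem}

To sum over the graphs, we pass to disconnected curves. Define $F^\bullet_{n,d}$ by
\[
\sum_{n,d\ge0}F^\bullet_{n,d}\,Q^d\frac{u^n}{n!}=\exp\Big(\sum_{g\ge0,\ d\ge1}F_{g,d}\,Q^d\frac{u^{d+g-1}}{(d+g-1)!}\Big).
\]
Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$, with $h_j=0$ for $j<0$.

\begin{corollary}\label{cor-sum}
For the rational elliptic surface,
\[
F^\bullet_{n,d}=\sum_{2m+\sum_\omega m_\omega=d}\ \prod_{\omega\in\Pi}\frac{c_\omega^{m_\omega}}{m_\omega!}\oint h_{n-m}(U_0,\dots,U_m)\prod_{i=1}^mV(y_i).
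\]
The integral is taken over $1>|y_1|>\dots>|y_m|>p$. With $y_0=1$ and $y_{m+1}=p$,
\[
U_i=\frac12\oint_{|y_i|>|x|>|y_{i+1}|}\Big(\sum_{j=1}^m\big(P(x/y_j)+P(xy_j)\big)+\sum_{\omega\in\Pi}m_\omega P(\omega x)\Big)^2.
\]
The same formula holds for $E\times\PP^1$ if we set $V=1$ and $m_\omega=0$ and omit the terms $P(xy_j)$.
\end{corollary}

\begin{proof}
The integral of a disjoint union of pearl chains is the product of their integrals, and its orders are the shuffles of their orders. So $F^\bullet_{n,d}$ is given by the sum in Theorem \ref{thm-main}, extended to disconnected pearl chains.

Expand the factors of the grey vertices. A term is then specified by the positions of $m$ white vertices among $1,\dots,n$, by $m_\omega$ unordered grey vertices of type $\omega$ for each $\omega$, and by the two unordered neighbors of each black vertex. A black vertex between the $i$-th and the $(i+1)$-st white vertex contributes $U_i$. Summing over the numbers of black vertices in the $m+1$ gaps gives $h_{n-m}$.
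\end{proof}

\subsection{Labeled curled pearl chains and the proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\cP$, with labeled half-edges, and fix $\Omega$. Consider the sum over all data in Definition \ref{def-curled} of the multiplicity times the monomial of the class. Leaves are unlabeled, so $m$ identical leaves at one vertex count with a factor $1/m!$. By Proposition \ref{prop-curled} and orbit counting, it suffices to show that this sum is $I_{\cP,\Omega}$.

\emph{Step 1: balancing.} Give the edge $\{i,i+1\}$ of $B$ the value $x_{i+1}/x_i$. On the segment we put $x_0=1$ and $x_{n+1}=p$. On the circle the seam has the value $qx_1/x_n$. For a route, let $\rho$ be the product of the values of its steps.

Now drop the balancing condition, and multiply each term by $\rho^k$ for each of its edges, in place of the power of $q$ or $p$. The resulting exponent of $x_i$ is the difference of the weights on the two sides of the $i$-th marked vertex. So $\oint$ selects the balanced terms. For these, the product of the $\rho^k$ is $q^a$ on $S_0$, and it is $p^a$ on $S_1$ and $R$, as required.

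All steps have values of modulus less than one, so the sums below converge absolutely. They can now be computed edge by edge.

\emph{Step 2: solid edges between marked vertices.} We have $\sum_{k\ge1}k\rho^k=\rho/(1-\rho)^2$, which is invariant under $\rho\mapsto1/\rho$. On the circle, the routes between $x$ and $y$ correspond to the integers $j$. The value $\rho$ is whichever of $(q^jx/y)^{\pm1}$ has modulus less than one. Their sum is $P(x/y)$.

On the segment, the routes with an even number of reflections have these same values. Those with an odd number have the values $(q^jxy)^{\pm1}$, and they add $P(xy)$. Together with the factor $2$ at the white vertices of $S_1$, we obtain the edge factors of Definition \ref{def-Feynman}. This proves the theorem for $S_0$.

\emph{Step 3: dashed cycles.} Choose routes for the edges of a dashed cycle, and let $j$ be the number of seam crossings of an edge. As we go around the cycle, the label changes at each vertex and at each crossing. So there are two admissible labelings if $\sum(j+1)$ is even, and none otherwise. Their number is $\sum_{\epsilon=\pm1}\prod\epsilon^{j+1}$.

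Consider an edge with $z=y'/y$ and $|z|<1$. Its routes have $\rho=q^jz$ with $j\ge0$ in one direction, and $\rho=q^j/z$ with $j\ge1$ in the other. Summing $2k\,\epsilon^{j+1}\rho^k$ gives $P_\epsilon(z)$. A loop has $\rho=q^j$ with $j\ge1$ in each of two directions, which gives $P_\epsilon^\circ$. This proves the theorem for $S_1$.

\emph{Step 4: leaves.} Fix a route from the left cap with value $\rho$. By Lemma \ref{lem-cap}(2), the sum over one leaf and its edge is
\[
\sum_{l=1}^4\sum_{k\ge1}k\,\frac{(-1)^{k-1}}{k^2}\big(\zeta_l^k+\zeta_l^{-k}\big)\rho^k+\sum_{j\ge1}2j\,\frac2{j^2}\,\rho^{2j}=\log\Lambda_1(\rho).
\]
So the sum over any number of leaves with this route is $\Lambda_1(\rho)$. For the right cap it is $\Lambda_2(\rho)$.

The routes to a marked vertex $y$ have the values $q^jy$ and $q^{j+1}/y$ from the left cap, and $pq^jy$ and $pq^j/y$ from the right cap, where $j\ge0$. Hence the leaves at a white vertex contribute $V(y)$.

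\emph{Step 5: grey vertices in a cap.} Consider a grey vertex in the left cap whose edges have total weight $a'$. By Lemma \ref{lem-cap}(3), the sum of $\zeta^\nu$ over its possible classes is
\[
\sum_{\epsilon=\pm1}\epsilon^{a'}\cdot\frac\epsilon2\prod_{l=1}^4\big(\zeta_l^{1/2}+\epsilon\zeta_l^{-1/2}\big).
\]
We absorb $\epsilon^{a'}$ by replacing $\rho$ with $\epsilon\rho$ on every adjacent edge.

The routes to this vertex have the values $q^{j+1}$ from the left cap and $pq^j$ from the right cap, where $j\ge0$. By Step 4, its leaves complete the coefficient above to $c_\epsilon$. An edge from a black vertex $x$ has the values $q^jx$ and $q^{j+1}/x$, so it contributes $P(\epsilon x)$.

In the same way, a grey vertex in the right cap gives $c_{\epsilon p}$, and each of its edges from a black vertex gives $P(\epsilon px)$. Summing over both caps and both signs yields the factor in Definition \ref{def-Feynman}. This proves the theorem for $R$.
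\end{proof}

\begin{example}
Let $\sigma$ be the sum-of-divisors function, so that $\frac12\oint P(x)^2=\sum_a a\sigma(a)q^a$. For $R$ and $d=1$, Corollary \ref{cor-sum} gives
\[
F_{g,1}=\Big(\sum_{\omega\in\Pi}c_\omega\Big)\Big(\sum_{a\ge1}a\sigma(a)q^a\Big)^g.
\]
By \eqref{eq-c}, the first factor is the theta series of the sections of $R$ divided by $\eta^{12}$. This is the formula of Bryan and Leung \cite{BL}.
\end{example}

\begin{example}
For $R$ and $(g,d)=(0,2)$ there are two pearl chains, and
\[
F_{0,2}=\oint V(y)+\frac12\sum_{\omega,\omega'\in\Pi}c_\omega c_{\omega'}\oint P(\omega x)P(\omega'x).
\]
Put all $\zeta_l=1$. Then $c_{-1}=c_{-p}=0$ and $c_1=c_p=8+64p+\cdots$. The two terms are $1+64p+1152p^2+\cdots$ and $64p+1408p^2+\cdots$. Hence
\[
F_{0,2}=1+128p+2560p^2+\cdots.
\]
In genus one, the same kind of calculation gives $F_{1,2}=132p^2+\cdots$.

We compare the coefficients of $p^2$ with classical numbers. Up to Cremona transformations, the contributing classes with $d=a=2$ are $1120$ classes of lines through a point, $112$ classes of cubics through seven points, and one class of quartics with one double and eight simple base points. Indeed, $2560=1120+112\cdot12+96$ and $132=112+20$.
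\end{example}

\begin{example}
For $S_1$ and $(g,d)=(1,1)$, the only pearl chain is a dashed loop. It has two automorphisms, so
\[
F_{1,1}=\tfrac12\big(P_1^\circ+P_{-1}^\circ\big)=2\sum_{a\text{ odd}}\sigma(a)p^a.
\]
The first coefficient counts the two curves $\{x\}+E$ through a general point of $\Sym^2E$.
\end{example}

\section{Quasimodularity}\label{sec-quasi}

For $S_0$, each $I_{\cP,\Omega}$ is a quasimodular form of mixed weight \cite{GM1,BGM}. We show that Theorem \ref{thm-main} gives a similar statement, summand by summand, for the other two surfaces. Let $q=e^{2\pi i\tau}$, let $M$ be the ring of quasimodular forms in $\tau$ for $\Gamma(2)$, and put $\partial=z\frac d{dz}$.

By \eqref{eq-V}, we have $V(y)=V(1/y)=V(qy)$, and $V$ has poles of order at most four at the half periods. Therefore
\[
V(y)=v+\sum_{\omega\in\Pi}\big(v_\omega P(\omega y)+v'_\omega\,(\partial^2P)(\omega y)\big),
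\]
with nine coefficients that depend only on $p$ and $\zeta$.

\begin{theorem}\label{thm-quasi}
Let $\cP$ be a pearl chain of type $(g,d)$ with an order $\Omega$.
\begin{enumerate}
\item For $S_1$, the integral $I_{\cP,\Omega}$ lies in $M$ and has mixed weight at most $2d+4g-4$.
\item For $R$, it is a polynomial in the thirteen functions $c_\omega$, $v$, $v_\omega$, $v'_\omega$ with coefficients in $M$.
\end{enumerate}
\end{theorem}

The proof follows the residue method of \cite{GM1,GM2} and \cite[Appendix A]{OP1}. Let
\[
A(z)=\frac12+\sum_{j\ge0}\Big(\frac{q^jz}{1-q^jz}-\frac{q^{j+1}/z}{1-q^{j+1}/z}\Big).
\]
This function satisfies
\[
\partial A=P,\qquad A(qz)=A(z)+1,\qquad A(1/z)=-A(z),\qquad 2A(z^2)=\sum_{\omega\in\Pi}A(\omega z)-1.
\]
The coefficient of $s^j$ in $A(\omega e^s)$ is a combination of a constant and Eisenstein series. It lies in $M$ and has weight at most $j+1$.

\begin{lemma}\label{lem-quasi}
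Let $\mathcal A_n$ be the $M$-algebra generated by all $(\partial^kA)(\omega x_i)$, together with either all $(\partial^kA)(\omega x_i/x_j)$ or all $(\partial^kA)(x_ix_j^{\pm1})$. Here $k\ge0$, $\omega\in\Pi$ and $1\le i\ne j\le n$. Give $\partial^kA$ weight $k+1$. If $\phi\in\mathcal A_n$ has weight at most $m$, then $\oint\phi$, taken over circles of general radii, lies in $M$ and has weight at most $m$.
\end{lemma}

\begin{proof}
Let $\Delta\phi=\phi|_{x_n\mapsto qx_n}-\phi$. The operator $\Delta$ lowers the weight, and $\Delta A(x_n)=1$. So the finite sum
\[
\psi=\sum_{k\ge0}(-1)^k\binom{A(x_n)+k}{k+1}\Delta^k\phi
\]
has weight at most $m+1$, and telescoping gives $\Delta\psi=\phi$.

It follows that the integral of $\phi$ in $x_n$ is minus the sum of the residues of $\psi\,dx_n/x_n$ in an annulus of modulus $q$. The poles lie at constant half periods, and at the points $\omega x_j$ in the first case or $x_j^{\pm1}$ in the second, up to powers of $q$. By the properties of $A$ listed above, each residue lies in $\mathcal A_{n-1}$ and has weight at most $m$. We conclude by induction on $n$.
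\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quasi}]
Part (2) follows from the expansion of $V$ and the second case of Lemma \ref{lem-quasi}.

For part (1), replace each variable by the square of a new one. Comparing expansions, we find
\[
4P(z^2)=\sum_{\omega\in\Pi}P(\omega z),\qquad
2P_\epsilon(z^2)=\epsilon\big(P(z)-P(-z)\big)+P(pz)-P(-pz).
\]
The constants $P_\epsilon^\circ$ lie in $M$ and have weight at most two. Hence the integrand belongs to the first algebra of Lemma \ref{lem-quasi}, and each edge contributes weight at most two. A pearl chain of type $(g,d)$ for $S_1$ has $d+2g-2$ edges, which gives the bound.
\end{proof}

\end{document}
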